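\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem*{teo1}{Theorem 1}
\newtheorem*{teo2}{Theorem 2}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[lem]{Remark}

\begin{document}

\title{Diagonal Frobenius splittings of group compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the wonderful compactification of a simple adjoint group of rank at least four is not Frobenius split compatibly with the diagonal, in any characteristic. In type $\mathsf E$ the same holds for every normal equivariant compactification. For $\mathrm{PGL}(3)$ in odd characteristic we construct such a splitting.
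\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a simple algebraic group of adjoint type over an algebraically closed field $\Bbbk$ of characteristic $p>0$. Choose a maximal torus $T$ and opposite Borel subgroups $B,B^-$ containing it. We write $\Delta=\{\alpha_1,\ldots,\alpha_r\}$ for the simple roots, numbered as in \cite{Bo}, and $\omega_i$, $\omega_i^\vee$ for the fundamental weights and coweights.

By a \textit{compactification} of $G$ we mean a complete normal $G\times G$-variety which contains $G$ as an open orbit. The main example is the \textit{wonderful compactification} $M$, constructed by De~Concini and Procesi \cite{CP} in characteristic zero and by Strickland \cite{Str} in general. A variety $X$ is called \textit{diagonally split} if $X\times X$ has a Frobenius splitting, in the sense of Mehta and Ramanathan \cite{MR}, which is compatible with the diagonal. If $X$ is projective and diagonally split, then the multiplication of sections of any two ample line bundles is surjective (see \cite[\S 1.5]{BK}). In this way Ramanan and Ramanathan \cite{RR} proved the projective normality of flag varieties in all characteristics.

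Many splitting properties of flag varieties have been extended to group compactifications. Strickland \cite{Str} split $M$ compatibly with its boundary, and Brion and Polo \cite{BP} did so compatibly with the large Schubert varieties. Rittatore \cite{Ri} showed that every compactification is split, and He and Thomsen \cite{HT} treated the $G$-Schubert varieties. The multiplication of sections of globally generated line bundles on $M$ is surjective in characteristic zero, by a theorem of Kannan \cite{Ka} generalized by Chiriv\`i and Maffei \cite{CM}. However, these proofs rely on representation theory, and as far as we know it was not decided whether $M$ is diagonally split. The closest results concern compactifications of tori. Payne \cite{Pa} gave a polyhedral criterion for a toric variety to be diagonally split and showed that it can fail, and the criterion was studied further in \cite{CHPTW}.

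The aim of this paper is to answer the question for $M$. We do so in all cases except three, of rank two and three, which are listed after Theorem 2. The obstruction that we find applies to every compactification $X$. Recall that each irreducible component $Z$ of $X\smallsetminus G$ is a divisor, and that it determines a primitive dominant coweight $\nu_Z$. We call these the \textit{boundary coweights} of $X$.

\begin{teo1}[see Theorem \ref{teo: boundary}]
Let $X$ be a diagonally split compactification of $G$. Then every boundary coweight of $X$ is a fundamental coweight $\omega_i^\vee$, with $i$ as in Table \ref{tab}. In particular, if $G$ has type $\mathsf E_6$, $\mathsf E_7$ or $\mathsf E_8$, then no compactification of $G$ is diagonally split.
\end{teo1}

\begin{table}[ht]
\caption{The possible indices $i$.}\label{tab}
\begin{tabular}{l|c|c}
type & $p\neq2$ & $p=2$\\ \hline
$\mathsf A_r$, $r\neq3$ & $1,r$ & $1,r$\\
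$\mathsf A_3$ & $1,2,3$ & $1,3$\\
$\mathsf B_r$, $r\geqslant2$ & $1,2$ & $1$\\
$\mathsf C_r$, $r\geqslant3$ & $1,r$ & $r$\\
$\mathsf D_4$ & $1,3,4$ & none\\
$\mathsf D_r$, $r\geqslant5$ & $1$ & none\\
$\mathsf E_6,\mathsf E_7,\mathsf E_8$ & none & none\\
$\mathsf F_4$ & $1$ & $1$\\
$\mathsf G_2$ & $2$ & $2$
\end{tabular}
\end{table}

The proof rests on a saturation property: if $D$ is a divisor on a diagonally split variety, then a smooth point which is not a base point of $pD$ is not a base point of $D$ either. We apply this to divisors which need not be nef, and for these it becomes a restriction on the smallest dominant weights of the root system.

The boundary coweights of $M$ are all the fundamental coweights, so that very few cases survive. Among them $M=\mathbb P^3$, in type $\mathsf A_1$, is the only flag variety. Nevertheless it is not the only one which is diagonally split.

\begin{teo2}[see Corollary \ref{cor: wonderful} and Theorem \ref{teo: PGL3}]
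Let $M$ be the wonderful compactification of $G$.
\begin{itemize}
\item[i)] If $G$ has rank at least $4$, or has type $\mathsf B_3$, $\mathsf C_3$ or $\mathsf G_2$, then $M$ is not diagonally split. If $p=2$, the same holds in types $\mathsf A_3$ and $\mathsf B_2$.
\item[ii)] If $G$ has type $\mathsf A_1$, or has type $\mathsf A_2$ and $p\neq2$, then $M$ is diagonally split.
\end{itemize}
\end{teo2}

We have not been able to decide the remaining cases, namely $\mathsf A_3$ and $\mathsf B_2$ for $p\neq2$, and $\mathsf A_2$ for $p=2$. Nor do we claim that the condition of Theorem 1 is sufficient.

In Section 1 we prove the saturation property, for an arbitrary complete normal variety. In Section 2 we describe the divisors on a compactification and prove Theorem 1. In Section 3 we construct the splitting for $\mathrm{PGL}(3)$. In Section 4 we exhibit the obstructing divisors in two examples.

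\section{Base points on diagonally split varieties}

Throughout this section $X$ is a complete irreducible variety over $\Bbbk$, and no group action is involved.

\begin{dfn}
An additive map of sheaves $\varphi:\mathcal O_X\to\mathcal O_X$ is \textit{$p^{-1}$-linear} if $\varphi(f^pg)=f\varphi(g)$ for all local sections $f,g$. It is a \textit{splitting} if moreover $\varphi(1)=1$. It is \textit{compatible} with a closed subvariety $Y$ if it preserves the ideal sheaf of $Y$, in which case it induces a $p^{-1}$-linear map on $Y$.
\end{dfn}

Since $X$ is complete, $\varphi(1)$ is always a constant. Hence a $p^{-1}$-linear map is a non-zero multiple of a splitting as soon as $\varphi(1)$ is non-zero at one point.

\begin{prop}\label{prop: point}
Suppose that $X$ is diagonally split. Then for every $x\in X$ there is a splitting of $X$ compatible with $x$.
\end{prop}

\begin{proof}
Let $\varphi$ be a splitting of $X\times X$ compatible with the diagonal, and let $\varphi_0$ be the splitting of $X$ induced on the diagonal. Let $\mathfrak m\subset\mathcal O_{X,x}$ be the maximal ideal, and consider the additive map
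\[ \ell:\mathcal O_{X,x}\longrightarrow\Bbbk,\qquad \ell(f)=\varphi_0(f)(x). \]
We have $\ell(1)=1$. Moreover $\ell$ vanishes on the ideal generated by the $p$-th powers of the elements of $\mathfrak m$, which contains a power of $\mathfrak m$. Hence there is a largest $n\geqslant0$ such that $\ell(\mathfrak m^n)\neq0$. Choose $g\in\mathfrak m^n$ with $\ell(g)\neq0$: then $\ell(g\mathfrak m)=0$.

If $f$ is a regular function on an open subset $V\subset X$, then $f\otimes g$ is regular on a neighbourhood of $V\times\{x\}$, and we set
\[ \psi(f)=\varphi(f\otimes g)\big|_{V\times\{x\}}. \]
This defines a $p^{-1}$-linear map on $X$. If $x\in V$, then
\[ \psi(f)(x)=\varphi(f\otimes g)(x,x)=\ell(fg). \]
Therefore $\psi$ is compatible with $x$ and $\psi(1)(x)\neq0$.
\end{proof}

Suppose now that $X$ is normal. If $D$ is a Weil divisor, we regard
\[ \Gamma(X,D)=\{f\in\Bbbk(X)^*\,:\,\divi(f)+D\geqslant0\}\cup\{0\} \]
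as a subspace of $\Bbbk(X)$. We say that $D$ is \textit{free} at a smooth point $x$ if there is a non-zero $f\in\Gamma(X,D)$ such that $x$ is not in the support of $\divi(f)+D$.

\begin{cor}\label{cor: saturation}
Suppose that $X$ is normal and diagonally split. Let $D$ be a Weil divisor and let $q$ be a power of $p$.
\begin{itemize}
\item[i)] If $qD$ is free at a smooth point $x$, then $D$ is free at $x$.
\item[ii)] If $\Gamma(X,qD)\neq0$, then $\Gamma(X,D)\neq0$.
\end{itemize}
\end{cor}

\begin{proof}
i) By induction we may assume that $q=p$. Let $\psi$ be a splitting compatible with $x$, and extend it to $\Bbbk(X)$ by $\psi(f/g)=\psi(fg^{p-1})/g$. If $Z$ is a prime divisor with local equation $z$ at its generic point, then $\psi(z^{-pn}\mathcal O_{X,Z})\subset z^{-n}\mathcal O_{X,Z}$ for all $n\in\mathbb Z$. Hence $\psi$ maps $\Gamma(X,pD)$ to $\Gamma(X,D)$.

Let $t$ be a local equation of $D$ at $x$. By assumption $\Gamma(X,pD)$ contains a function $h/t^p$ with $h\in1+\mathfrak m$. Its image is $\psi(h)/t$, and $\psi(h)\in1+\mathfrak m$. Thus $D$ is free at $x$.

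ii) Apply i) to a general point.
\end{proof}

\section{Boundary coweights of diagonally split compactifications}

Let $\Lambda$ be the weight lattice of the root system of $G$ and let $\Lambda^+$ be the set of dominant weights. Since $G$ is adjoint, the character lattice of $T$ is $\mathbb Z\Delta$, and its cocharacter lattice has basis $\omega_1^\vee,\ldots,\omega_r^\vee$. For $\lambda\in\Lambda$, the rational number $\langle\lambda,\omega_i^\vee\rangle$ is the coefficient of $\alpha_i$ in $\lambda$. As usual $\mu\leqslant\lambda$ means that $\lambda-\mu\in\mathbb N\Delta$. Let $\theta$ be the highest short root, all roots being short in the simply laced case. We will use two well known facts (see \cite{Ste}):
\begin{itemize}
\item[(R1)] every non-zero $\mu\in\Lambda^+\cap\mathbb Z\Delta$ satisfies $\theta\leqslant\mu$;
\item[(R2)] every non-zero coset of $\mathbb Z\Delta$ in $\Lambda$ contains a unique minuscule dominant weight $\omega$, and $\omega\leqslant\mu$ for every dominant $\mu$ in that coset.
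\end{itemize}

Let $X$ be a compactification of $G$. Since $G$ is affine, $X\smallsetminus G$ is non-empty of pure codimension one. We write $\mathcal B$ for the set of its irreducible components, and $U,U^-$ for the unipotent radicals of $B,B^-$. By the \textit{degree} of a rational function of one variable $s$ we mean the order of its pole at $s=\infty$. The following description of the boundary is standard.

\begin{prop}[{see \cite[\S 6.2]{BK}}]\label{prop: valuation}
For every $Z\in\mathcal B$ there is a primitive dominant cocharacter $\nu_Z$ of $T$ with the following property: if $f\in\Bbbk(G)^*$, then
\[ -\ord_Z(f)=\deg f\big(g\,\nu_Z(s)\,h\big)\qquad\text{for general }g,h\in G. \]
If $X=M$, then these cocharacters are $\omega_1^\vee,\ldots,\omega_r^\vee$.
\end{prop}

\begin{proof}
Every compactification is dominated by a toroidal one, so we may assume that $X$ is toroidal. By the local structure theorem, the big cell $U^-TU$ extends to an open subset $U^-\times Y\times U$ which meets every orbit. Here $Y$ is a toric variety for $T$ whose fan subdivides the antidominant chamber, and the subdivision is trivial if $X=M$. Let $-\nu_Z$ be the primitive generator of the ray corresponding to $Z$. Then $-\ord_Z(f)$ is the degree of $f(ut\,\nu_Z(s)\,v)$ for general $(u,t,v)\in U^-\times T\times U$. Since $\ord_Z$ is $G\times G$-invariant, the claim follows by applying this to a general translate of $f$.
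\end{proof}

For $\gamma\in\mathbb Z\Delta$, define $f_\gamma\in\Bbbk(G)$ by $f_\gamma(utv)=\gamma(t)$. Up to scalars, these are all the eigenvectors of $B^-\times B$ in $\Bbbk(G)$. For $\alpha\in\Delta$, let $D_\alpha$ be the closure of $B^-s_\alpha B$ in $X$. Then
\begin{equation}\label{eq: div}
\divi(f_\gamma)=\sum_{\alpha\in\Delta}\langle\gamma,\alpha^\vee\rangle D_\alpha-\sum_{Z\in\mathcal B}\langle\gamma,\nu_Z\rangle Z .
\end{equation}
By additivity it is enough to check this for $\gamma$ dominant. In this case $f_\gamma$ is the highest matrix coefficient of a module of highest weight $\gamma$, and its divisor on $G$ is given by Chevalley's formula. Moreover $f_\gamma(g\,\nu_Z(s)\,h)$ has degree at most $\langle\gamma,\nu_Z\rangle$, with equality for $g=h=1$, hence for general $g,h$.

Let $\lambda\in\Lambda$, and let $a=(a_Z)_{Z\in\mathcal B}$ be rational numbers such that $a_Z-\langle\lambda,\nu_Z\rangle\in\mathbb Z$. We define the Weil divisor
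\[ D(\lambda,a)=\sum_{\alpha\in\Delta}\langle\lambda,\alpha^\vee\rangle D_\alpha+\sum_{Z\in\mathcal B}\big(a_Z-\langle\lambda,\nu_Z\rangle\big)Z. \]
Notice that $qD(\lambda,a)=D(q\lambda,qa)$.

\begin{lem}\label{lem: effective}
The space $\Gamma(X,D(\lambda,a))$ is non-zero if and only if there is a dominant weight $\mu\in\lambda+\mathbb Z\Delta$ such that $\langle\mu,\nu_Z\rangle\leqslant a_Z$ for all $Z\in\mathcal B$.
\end{lem}

\begin{proof}
This space is a finite dimensional $B^-\times B$-submodule of $\Bbbk[B^-B]$. By the Lie--Kolchin theorem, it is non-zero if and only if it contains some $f_\gamma$. By \eqref{eq: div} we have
\[ \divi(f_\gamma)+D(\lambda,a)=D(\lambda+\gamma,a), \]
and this divisor is effective if and only if $\mu=\lambda+\gamma$ is as in the statement.
\end{proof}

\begin{lem}\label{lem: pole}
If $f\in\Bbbk[G]$ is not constant, then $-\ord_Z(f)\geqslant\langle\theta,\nu_Z\rangle$ for all $Z\in\mathcal B$.
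\end{lem}

\begin{proof}
Let $G$ act on $\Bbbk[G]$ by $(h\cdot f)(g)=f(gh)$, and let $V$ be the finite dimensional module spanned by the translates of $f$. Let $m$ be the largest weight of $\nu_Z$ in $V$, and let $\pi$ be the projection on the corresponding weight space. The function
\[ f(g\,\nu_Z(s)\,h)=\big(\nu_Z(s)\cdot(h\cdot f)\big)(g) \]
has degree at most $m$, and its coefficient of $s^m$ is $\pi(h\cdot f)(g)$. This coefficient is not identically zero, because the functions $h\cdot f$ span $V$. Hence $-\ord_Z(f)=m$.

The conjugates of $T$ generate $G$ and $f$ is not constant, so $V$ has a non-zero $T$-weight. By Weyl group invariance it has a non-zero dominant weight $\mu\in\mathbb Z\Delta$. By (R1) we get $m\geqslant\langle\mu,\nu_Z\rangle\geqslant\langle\theta,\nu_Z\rangle$.
\end{proof}

\begin{prop}\label{prop: conditions}
Suppose that $X$ is diagonally split, and let $Z\in\mathcal B$.
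\begin{itemize}
\item[i)] We have $\langle\theta,\nu_Z\rangle=1$.
\item[ii)] If $\omega$ is a minuscule dominant weight, then $\langle\omega,\nu_Z\rangle\leqslant1$.
\item[iii)] If moreover $p\omega\in\mathbb Z\Delta$, then $\langle\omega,\nu_Z\rangle<1$.
\end{itemize}
\end{prop}

\begin{proof}
i) The semigroup $\Lambda^+\cap\mathbb Z\Delta$ generates the group $\mathbb Z\Delta$, and $\nu_Z$ is primitive and dominant. Hence the values of $\nu_Z$ on this semigroup include all large integers. Choose a power $q$ of $p$ and $\gamma\in\Lambda^+\cap\mathbb Z\Delta$ such that $\langle\gamma,\nu_Z\rangle=q$. Choose then $N\in\mathbb N$ such that $\langle\gamma,\nu_{Z'}\rangle\leqslant qN$ for all $Z'\in\mathcal B$, and set
\[ D=Z+N\sum_{Z'\neq Z}Z'. \]
By \eqref{eq: div}, the divisor $\divi(f_\gamma)+qD$ is effective and does not contain $Z$. Thus $qD$ is free at a general point of $Z$, which is a smooth point of $X$. By Corollary \ref{cor: saturation} the same holds for $D$, so there is $f\in\Gamma(X,D)\subset\Bbbk[G]$ with $\ord_Z(f)=-1$. Lemma \ref{lem: pole} gives $\langle\theta,\nu_Z\rangle\leqslant1$. Equality holds because all the coefficients of $\theta$ are positive.

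ii) For $Z'\in\mathcal B$, let $a_{Z'}\in(0,1]$ be congruent to $\langle\omega,\nu_{Z'}\rangle$ modulo $\mathbb Z$. Let $q$ be a power of $p$ so large that $\langle\omega',\nu_{Z'}\rangle\leqslant qa_{Z'}$ for all minuscule $\omega'$ and all $Z'\in\mathcal B$. The coset $q\omega+\mathbb Z\Delta$ contains either $0$ or a minuscule dominant weight, so $qD(\omega,a)$ has a non-zero section by Lemma \ref{lem: effective}. By Corollary \ref{cor: saturation} so does $D(\omega,a)$. Hence there is a dominant $\mu\in\omega+\mathbb Z\Delta$ with $\langle\mu,\nu_Z\rangle\leqslant a_Z\leqslant1$, and the claim follows from (R2).

iii) Suppose that $\langle\omega,\nu_Z\rangle=1$. This time choose $a_{Z'}\in[0,1)$ congruent to $\langle\omega,\nu_{Z'}\rangle$, so that $a_Z=0$. By Lemma \ref{lem: effective} applied with $\mu=0$, the divisor $pD(\omega,a)$ has a non-zero section. Hence so does $D(\omega,a)$, and as before we get $\langle\omega,\nu_Z\rangle\leqslant a_Z=0$, a contradiction.
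\end{proof}

\begin{teo}\label{teo: boundary}
Suppose that $X$ is diagonally split, and let $Z\in\mathcal B$. Then $\nu_Z=\omega_i^\vee$, with $i$ as in Table \ref{tab}.
\end{teo}

\begin{proof}
By Proposition \ref{prop: conditions} i) we have $\nu_Z=\omega_i^\vee$, where $\alpha_i$ has coefficient $1$ in $\theta$. We now apply ii) and iii), using the tables of \cite{Bo}.

\textit{Type $\mathsf A_r$.} The weight $\omega_i$ is minuscule, and $\langle\omega_i,\omega_i^\vee\rangle=i(r+1-i)/(r+1)$. This is at most $1$ only if $i\in\{1,r\}$ or $(r,i)=(3,2)$. In the last case it equals $1$ and $2\omega_2\in\mathbb Z\Delta$, so that $p\neq2$.

\textit{Type $\mathsf B_r$.} The weight $\omega_r=\frac12\sum_j j\alpha_j$ is minuscule. Hence $i\leqslant2$, and $i=1$ if $p=2$.

\textit{Type $\mathsf C_r$.} Here $\theta=\alpha_1+2(\alpha_2+\ldots+\alpha_{r-1})+\alpha_r$, so $i\in\{1,r\}$. The minuscule weight $\omega_1=\alpha_1+\ldots+\alpha_{r-1}+\frac12\alpha_r$ excludes $i=1$ if $p=2$.

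\textit{Type $\mathsf D_r$.} The coefficients of $\theta$ give $i\in\{1,r-1,r\}$, and then $\omega_i$ is minuscule. The number $\langle\omega_i,\omega_i^\vee\rangle$ equals $1$ if $i=1$, and $r/4$ otherwise. Hence $i=1$ or $r=4$. In these cases $\langle\omega_i,\omega_i^\vee\rangle=1$ and $2\omega_i\in\mathbb Z\Delta$, so that $p\neq2$.

\textit{Type $\mathsf E_r$.} In type $\mathsf E_6$ we get $i\in\{1,6\}$, and in type $\mathsf E_7$ we get $i=7$. Then $\omega_i$ is minuscule and $\langle\omega_i,\omega_i^\vee\rangle$ equals $4/3$ and $3/2$ respectively, which is impossible. In type $\mathsf E_8$ no coefficient of $\theta$ equals $1$.

\textit{Types $\mathsf F_4$ and $\mathsf G_2$.} We have respectively $\theta=\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$ and $\theta=2\alpha_1+\alpha_2$.
\end{proof}

Since $\mathcal B$ is non-empty, this proves Theorem 1.

\begin{cor}\label{cor: wonderful}
Let $X$ be a diagonally split toroidal compactification of $G$. Then $X=M$. Moreover either $G$ has type $\mathsf A_1$ or $\mathsf A_2$, or $p\neq2$ and $G$ has type $\mathsf A_3$ or $\mathsf B_2$.
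\end{cor}

\begin{proof}
The fan of $X$ subdivides a Weyl chamber, and by Theorem \ref{teo: boundary} its only rays are the edges of the chamber. Hence $X=M$. All the indices $1,\ldots,r$ must then occur in the corresponding entry of Table \ref{tab}.
\end{proof}

\begin{oss}
The wonderful compactification of a semisimple adjoint group is the product of those of its simple factors. A product of complete varieties is diagonally split if and only if each factor is: in one direction take the product of the splittings, and in the other push forward along the projections (see \cite[Lemma 1.1.8]{BK}). Therefore the semisimple case reduces to the simple one.
\end{oss}

\section{A diagonal splitting in the case of $\mathrm{PGL}(3)$}

If $G=\mathrm{PGL}(2)$, then $M=\mathbb P^3$ is diagonally split by \cite{RR}. In this section we take $G=\mathrm{PGL}(3)$, regarded as an open subset of the projective space $\mathbb P^8$ of $3\times3$ matrices. Then $M$ is the variety of complete collineations of the plane, that is, the blow-up of $\mathbb P^8$ along the smooth subvariety of matrices of rank one, which has codimension $4$ (see \cite{Va}).

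We first recall the description of the $p^{-1}$-linear maps on a smooth variety $X$ (see \cite[\S 1.3]{BK}). They correspond to the global sections of $\mathcal K_X^{1-p}$, where $\mathcal K_X$ is the canonical sheaf. In local coordinates $t_1,\ldots,t_n$, the section $F\cdot(dt_1\wedge\ldots\wedge dt_n)^{1-p}$ acts by $f\mapsto\Tr(Ff)$, where
\[ \Tr\Big(c\prod_i t_i^{m_i}\Big)=c^{1/p}\prod_i t_i^{(m_i+1)/p-1} \]
if all the $m_i+1$ are divisible by $p$, and $\Tr$ vanishes on the other monomials.

In particular, let $\Omega=\sum_i(-1)^ix_i\bigwedge_{j\neq i}dx_j$ on $\mathbb P^n$. A form $f$ of degree $n+1$ defines a section $f/\Omega$ of $\mathcal K_{\mathbb P^n}^{-1}$. The map associated to $(f/\Omega)^{p-1}$ is non-zero on $1$ if and only if the monomial $(x_0\cdots x_n)^{p-1}$ occurs in $f^{p-1}$.

\begin{lem}\label{lem: residue}
Let $Y$ be a smooth variety with a nowhere vanishing form $\eta$ of top degree. Let $F$ be a regular function on a neighbourhood of $Y\times\{0\}$ in $Y\times\mathbb A^m$, and suppose that
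\[ F\equiv F_0\cdot(t_1\cdots t_m)^{p-1}\mod(t_1^p,\ldots,t_m^p) \]
for some $F_0\in\Bbbk[Y]$. Then the map $\varphi$ associated to $F\cdot(\eta\wedge dt_1\wedge\ldots\wedge dt_m)^{1-p}$ is compatible with $Y\times\{0\}$, and the map that it induces on $Y$ is associated to $F_0\,\eta^{1-p}$.
\end{lem}

\begin{proof}
A summand of $F$ divisible by $t_i^p$ gives a map with image in the ideal $(t_i)$. Hence we may assume that $F=F_0\cdot(t_1\cdots t_m)^{p-1}$. Then $t_iF$ is divisible by $t_i^p$, so $\varphi$ preserves $(t_i)$. If $f$ is a local function on $Y$, the formula for $\Tr$ shows that $\varphi(f)$ is the image of $f$ under $F_0\,\eta^{1-p}$.
\end{proof}

In the rest of this section, $A=(a_{ij})$ and $B=(b_{ij})$ denote generic $3\times3$ matrices, with rows $a_1,a_2,a_3$ and $b_1,b_2,b_3$. We write $[uvw]$ for the determinant with rows $u,v,w$, and $\widehat A=(\widehat a_{ij})$ for the matrix of cofactors of $A$. Define
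\begin{align*}
\Theta(A,B)&=[a_1a_2b_1]\,[a_1b_1b_2]\,[a_2a_3b_3]\,[a_3b_2b_3],\\
S(A,B)&=a_{11}(b_{22}+b_{32})-b_{11}(a_{22}+a_{32}),\\
P(A,B)&=\Theta(A,B)\,S(A,B)\,S(\widehat A,\widehat B).
\end{align*}
Up to a power of $\det A$, the factor $\Theta$ is the product of the four corner minors of $BA^{-1}$, which define the usual splitting of the flag variety. The polynomial $P$ has bidegree $(9,9)$, so it defines an anticanonical section
\[ \sigma=\frac{P}{\Omega_A\wedge\Omega_B} \]
on $\mathbb P^8\times\mathbb P^8$.

\begin{lem}\label{lem: extension}
The section $\sigma$ extends from $G\times G$ to a global section of $\mathcal K_{M\times M}^{-1}$.
\end{lem}

\begin{proof}
Let $\pi:M\to\mathbb P^8$ be the blow-up and $E$ its exceptional divisor, so that $\mathcal K_M^{-1}=\pi^*\mathcal K_{\mathbb P^8}^{-1}(-3E)$. The three factors $[a_1a_2b_1]$, $[a_2a_3b_3]$ and $S(\widehat A,\widehat B)$ vanish when $A$ has rank one. Hence the pull-back of $P$ vanishes to order at least $3$ along $E\times M$. Along $M\times E$ the same follows from the factors $[a_1b_1b_2]$, $[a_3b_2b_3]$ and $S(\widehat A,\widehat B)$.
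\end{proof}

Let $\varphi$ be the $p^{-1}$-linear map on $M\times M$ associated to $\sigma^{p-1}$, and consider the sextic
\[ J(A)=a_{11}\,\widehat a_{11}\,(a_{22}\widehat a_{32}-a_{32}\widehat a_{22}). \]

\begin{lem}\label{lem: compatible}
The map $\varphi$ is compatible with the diagonal. Up to a non-zero scalar, the map that it induces on $G\subset M$ is associated to $(J\det A/\Omega_A)^{p-1}$.
\end{lem}

\begin{proof}
A function which vanishes on a dense open subset of the diagonal vanishes on the diagonal, so we may work near the diagonal of $G\times G$. The form $\eta_A=\Omega_A/(\det A)^3$ is nowhere vanishing on $G$ and invariant under translations on both sides. Substituting $B=CA$ we get $\eta_A\wedge\eta_B=\eta_A\wedge\eta_C$, hence
\begin{equation}\label{eq: sigma}
\sigma=\frac{P(A,CA)}{(\det A)^6(\det C)^3}\,(\eta_A\wedge\eta_C)^{-1}.
\end{equation}
The diagonal is now given by $C=1$. Near this point write
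\[ C=\begin{pmatrix}1&0&0\\ l_{21}&1&0\\ l_{31}&l_{32}&1\end{pmatrix}
\begin{pmatrix}1&0&0\\0&1+x&0\\0&0&1+y\end{pmatrix}
\begin{pmatrix}1&u_{12}&u_{13}\\0&1&u_{23}\\0&0&1\end{pmatrix}, \]
and let $I$ be the ideal generated by the $p$-th powers of these eight coordinates. Since $b_i=\sum_jc_{ij}a_j$, we have
\begin{align*}
\Theta(A,CA)&=(\det A)^4\,c_{13}\,(c_{12}c_{23}-c_{13}c_{22})\,c_{31}\,(c_{21}c_{32}-c_{22}c_{31})\\
&=(\det A)^4(1+x)^2\,u_{13}(u_{12}u_{23}-u_{13})\,l_{31}(l_{21}l_{32}-l_{31}).
\end{align*}
Therefore
\begin{equation}\label{eq: Theta}
\Theta(A,CA)^{p-1}\equiv\big((\det A)^4(1+x)^2\,u_{12}u_{13}u_{23}\,l_{21}l_{31}l_{32}\big)^{p-1}\mod I.
\end{equation}
Modulo $I$ this element is annihilated by all the $u_{ij}$ and $l_{ij}$. So in the other two factors of $P$ we may replace $C$ with $D=\diag(1,1+x,1+y)$. The matrix of cofactors of $DA$ is $(\det D)D^{-1}\widehat A$, and we find
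\begin{align*}
S(A,DA)&=a_{11}\,(a_{22}x+a_{32}y),\\
S(\widehat A,\widehat{DA})&=-\widehat a_{11}\,\big(\widehat a_{22}\,x(1+y)+\widehat a_{32}\,y(1+x)\big).
\end{align*}
The only monomial in $x,y$ of degree at least $2p-2$ which is not in $I$ is $(xy)^{p-1}$. Since $\binom{p-1}{j}\equiv(-1)^j$ modulo $p$, its coefficient in $\big((a_{22}x+a_{32}y)(\widehat a_{22}x+\widehat a_{32}y)\big)^{p-1}$ is
\[ \sum_{j=0}^{p-1}(a_{22}\widehat a_{32})^j(a_{32}\widehat a_{22})^{p-1-j}=(a_{22}\widehat a_{32}-a_{32}\widehat a_{22})^{p-1}. \]
Let $\tau$ be the product of the eight coordinates. Together with \eqref{eq: Theta}, this gives
\[ P(A,CA)^{p-1}\equiv\big((\det A)^4J\big)^{p-1}\tau^{p-1}\mod I. \]
Both $\det C$ and the coefficient of $\eta_C$ in our coordinates are invertible functions of $C$ alone, and modulo $I$ they act on $\tau^{p-1}$ as non-zero constants. By \eqref{eq: sigma} and Lemma \ref{lem: residue}, the map $\varphi$ is compatible with the diagonal. Up to a non-zero scalar, the induced map is associated to the $(p-1)$-th power of
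\[ \frac{J}{(\det A)^2}\,\eta_A^{-1}=\frac{J\det A}{\Omega_A}. \qedhere\]
\end{proof}

\begin{teo}\label{teo: PGL3}
If $p\neq2$, then the wonderful compactification of $\mathrm{PGL}(3)$ is diagonally split.
\end{teo}

\begin{proof}
We have to show that the constant $\varphi(1)$ is non-zero, and we may compute it on the diagonal. By Lemma \ref{lem: compatible}, it is enough to show that the monomial $\prod_{i,j}a_{ij}^{p-1}$ occurs in $(J\det A)^{p-1}$.

Since $a_{11}$ is a factor of $J$, in order to compute the coefficient of this monomial we may set $a_{11}=0$ in the other factors. We have
\[ \widehat a_{22}=a_{11}a_{33}-a_{13}a_{31},\qquad\widehat a_{32}=a_{13}a_{21}-a_{11}a_{23}, \]
so the last factor of $J$ becomes $a_{13}(a_{21}a_{22}+a_{31}a_{32})$. Hence we may also set $a_{13}=0$ in $\det A$, which becomes $-a_{12}(a_{21}a_{33}-a_{23}a_{31})$. We are left with the coefficient of $(a_{21}a_{22}a_{23}a_{31}a_{32}a_{33})^{p-1}$ in
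\[ (a_{22}a_{33}-a_{23}a_{32})^{p-1}\,(a_{21}a_{33}-a_{23}a_{31})^{p-1}\,(a_{21}a_{22}+a_{31}a_{32})^{p-1}. \]
Suppose that the first terms of the three binomials are taken $i$, $j$ and $k$ times respectively. The exponents of $a_{33}$, $a_{21}$ and $a_{22}$ give $i+j=j+k=i+k=p-1$, that is, $i=j=k=(p-1)/2$. The other three exponents are then equal to $p-1$ as well. Hence the coefficient is
\[ \binom{p-1}{(p-1)/2}^3, \]
which is non-zero in $\Bbbk$.
\end{proof}

\begin{oss}
If $p=2$, the equations for $i,j,k$ have no integral solution. The map $\varphi$ is then compatible with the diagonal, but $\varphi(1)=0$.
\end{oss}

\section{Examples: the wonderful compactifications in types $\mathsf A_4$ and $\mathsf G_2$}

Let $Z_1,\ldots,Z_r$ be the boundary divisors of $M$, numbered so that $\nu_{Z_i}=\omega_i^\vee$. For $\lambda\in\Lambda$, set $D_\lambda=\sum_\alpha\langle\lambda,\alpha^\vee\rangle D_\alpha$. By Lemma \ref{lem: effective}, the divisor $D_\lambda$ has a non-zero section if and only if there is a dominant weight $\mu\leqslant\lambda$. The next examples show that conditions i) and ii) of Proposition \ref{prop: conditions} are both needed.

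Let $G=\mathrm{PGL}(5)$. All the coefficients of $\theta$ equal $1$, so condition i) holds. Consider
\[ \lambda=\omega_2-\alpha_2=\tfrac15(3\alpha_1+\alpha_2+4\alpha_3+2\alpha_4). \]
By (R2) there is no dominant weight $\mu\leqslant\lambda$, so $D_\lambda$ has no non-zero section. On the other hand, the coefficients of the minuscule weights are at most $6/5$. Hence $mD_\lambda$ has a non-zero section for every $m\geqslant6$, and Corollary \ref{cor: saturation} ii) fails for every $p$.

Let now $G$ be of type $\mathsf G_2$. There are no minuscule weights, so conditions ii) and iii) are empty. Consider $D=Z_1+Z_2$. Since $\theta=2\alpha_1+\alpha_2$, Lemma \ref{lem: pole} shows that $\Gamma(M,D)$ consists of the constants, so that $D$ is not free at any point of $Z_1$. For $m\geqslant2$, however, the weight $\gamma=m\alpha_1+\lceil m/2\rceil\alpha_2$ is dominant. By \eqref{eq: div}, the divisor $\divi(f_\gamma)+mD$ is effective and does not contain $Z_1$. Hence Corollary \ref{cor: saturation} i) fails for every $p$.

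\end{document}
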